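# Summing the virtual black holes in 2d quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In spherically reduced Einstein gravity scalars scatter through virtual black holes. Only the lowest tree graph has been evaluated so far, and it shows no trace of the threshold for collapse. We treat all tree graphs for massless s-wave scalars with a regular centre. They are finite at every order, and their sum converges when the total variation of the incoming news $N$ is below $1/4$. The four-point amplitude is a piecewise rational function of the energies and allows no $1\to3$ decay, in contrast to the published expression. For news which is switched on quickly and then varies slowly we sum the whole series: the outgoing news is $\operatorname{artanh}N$. The branch point $N=1$ is a true threshold. Every monotone profile which ends below it gives a regular spacetime, and every one which ends above it forms a black hole.

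## 1 Introduction

An $S$-matrix for gravity must at some point account for black holes (BHs). Weak waves scatter and leave flat space behind, strong ones collapse, and only the first regime is obviously accessible to perturbation theory. Since tree graphs generate the classical solution [1], the transition ought nevertheless to be encoded in them. Spherically reduced gravity (SRG) with a scalar field is the simplest physical model in which one can ask how.

Grumiller, Kummer and Vassilevich [2] integrated out the geometry of SRG and interpreted the resulting nonlocal four-scalar vertex as the exchange of a virtual black hole (VBH). For massless scalars, minimally coupled in $d=2$, their amplitude diverges or vanishes, depending on the boundary condition. They expected the proper s-wave coupling to display the threshold known from numerical collapse [3]. A finite four-point amplitude for that coupling was obtained in [4], and the lowest vertices were extended to general dilaton theories in [5] (see [6] for a review). These amplitudes stop at four legs, and a single order in Newton's constant cannot contain a threshold.

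On the classical side, Christodoulou proved that data of sufficiently small total variation disperse [7], and gave sufficient conditions for collapse [7, 8]. Small solutions coming from past null infinity were constructed in [9]. These criteria leave a gap between the two regimes. An exact threshold is known for the self-similar Roberts family [10], whose incoming news is a step function. Third-order perturbation theory has been studied in a cavity [11] and has recently been compared with numerical collapse [12].

The present work deals with the complete tree series for the s-wave coupling. We prove that it converges in an explicit domain, recompute its lowest term, and sum it exactly in a particular limit. We then show that the singularity of the sum is the threshold of BH formation for all monotone profiles, not only for the self-similar one. The main tool is a recursion for the 2d curvature whose kernels are positive.

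Section 2 derives that recursion, and section 3 establishes convergence. Section 4 contains the four-point amplitude and the resummation. The threshold is the subject of section 5, and section 6 summarizes the results.

## 2 2d gravity with s-wave scalars

### 2.1 Field equations and asymptotic data

The action is that of [2] with dilaton $X\propto r^2$ and coupling ${\cal F}(X)\propto X$. In signature $(-,+)$ and with $\hbar=1$ it reads

$$L=\frac1{4G}\int d^2x\sqrt{-g}\,\big[r^2R+2(\nabla r)^2+2-2r^2(\nabla\phi)^2\big].\tag{1}$$

On shell we are free to choose the gauge, and we use double null coordinates,

$$ds^2=-E\,du\,dv+r^2d\Omega^2,\qquad x:=v-u\ge0 .\tag{2}$$

Subscripts $u,v$ denote derivatives. The field equations are

$$(r^2)_{uv}=-\tfrac12E,\qquad (r\phi_v)_u=-r_v\phi_u,\qquad (r\phi_u)_v=-r_u\phi_v,\tag{3}$$

$$(r_v/E)_v=-r\phi_v^2/E,\qquad (r_u/E)_u=-r\phi_u^2/E,\tag{4}$$

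$$(\ln E)_{uv}=-2P,\qquad P:=r_{uv}/r+\phi_u\phi_v .\tag{5}$$

Up to a constant factor, $P\,du\,dv$ is the curvature form of the 2d metric. With the mass function defined by $1-2m/r=-4r_ur_v/E$ one has

$$r_{uv}=-Wr,\qquad (r\phi)_{uv}=-Wr\phi,\qquad W:=\frac{Em}{2r^3},\qquad m_v=-\frac{2r^2r_u\phi_v^2}{E}.\tag{6}$$

We require a regular centre at $u=v$, with $r=m=0$. There $r_v=-r_u=E^{1/2}/2$, $\phi_u=\phi_v$ and $E_u=E_v$. At past null infinity we prescribe

$$2r_v\to1,\qquad 2(r\phi)_v\to N(v)\qquad(u\to-\infty).\tag{7}$$

Throughout, the news $N$ is smooth, vanishes for $v\le0$ and is constant for large $v$. Spacetime is flat, with $\phi=0$, for $v\le0$. The size of the data is measured by the scale invariant total variation $\|N\|=\int|N'|\,dv$. The energy is finite if the final constant is zero, and it then equals $M/G$ with $M=\frac14\int N^2dv$. The free solution is $\phi=\langle N\rangle$, where brackets denote the average over the interval $[u,v]$.

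The tree series of a quantity $F$ is its expansion $F=\sum_nF_n$ into terms of degree $n$ in $N$. Eqs. (6) determine each order from the lower ones by integrations along null rays, and the remaining field equations follow from the Bianchi identity [7, 9]. By induction each order is smooth up to the centre, because $m=O(x^3)$. For $u\to-\infty$ at bounded $v$ the same induction shows that $m$ and $r\phi$ stay bounded, that $W$ and $P$ are $O(u^{-3})$, and that $E\to1$.

### 2.2 Effective scalar theory

In the Roberts solution the combinations $A_\pm=re^{\pm\phi}$ are linear functions of $u$ and $v$. They are useful in general. With $\Gamma=(\ln E)_v$, eqs. (3)–(5) give

$$\partial_u\partial_vA_\pm=PA_\pm,\qquad(\partial_v^2-\Gamma\partial_v)A_\pm=\pm QA_\pm,\qquad Q:=\frac{E}{r^2}\Big(\frac{r^2\phi_v}{E}\Big)_v .\tag{8}$$

Differentiating the second equation with respect to $u$, and using the first one and $\Gamma_u=-2P$, we find

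$$P_v-\Gamma P+3P\,(r_v/r\pm\phi_v)=Q\phi_u\pm(Q_u+Qr_u/r).\tag{9}$$

In terms of $j:=2rQ$, the odd and even parts of (9) are

$$j_u=6r\phi_vP,\qquad (r^3P/E)_v=r^2\phi_u\,j/(2E).\tag{10}$$

By (7), $j\to N'$ and $2\partial_vA_\pm\to1\pm N$ at past null infinity. In particular,

$$2\partial_vA_\pm(u,v)=1\pm N(v)+2\int_{-\infty}^uPA_\pm\,du' .\tag{11}$$

Next define $H$ and $Y$ by

$$r=\tfrac12xH^{1/2},\qquad -2r_u=YH^{-1/2}.\tag{12}$$

Since $r^2$ and its gradient vanish at the centre, the first equation (3) shows that $Y$ is the average of $E(u,v')$ over $u<v'<v$. If the triangle $u<u'<v'<v$ is regular, as it is at every order of the series, then $H$ is the average of $E$ over that triangle. Likewise $2r_vH^{1/2}$ is then the average of $E(u',v)$ over $u<u'<v$.

We now integrate the definition of $Q$, the last equation (3) and the second equation (10) outwards from the centre. Suppressing the common argument $u$, we obtain

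$$2r\phi_v=\int_u^v ds\,\frac{s-u}{x}\,\frac{E(v)}{E(s)}\Big(\frac{H(s)}{H(v)}\Big)^{1/2}j(s),\tag{13}$$

$$P=\frac1{x^3}\int_{u<s<y<t<v}ds\,dy\,dt\;\frac{(t-u)(s-u)}{(y-u)^2}\;\kappa\;j(s)j(t),\tag{14}$$

$$\kappa=\frac{E(v)E(y)}{E(t)E(s)}\;\frac{Y(y)\,H(t)^{1/2}H(s)^{1/2}}{H(v)^{3/2}H(y)^{3/2}} .\tag{15}$$

For $\kappa=1$ the $y$-integral in (14) gives $t-s$. The system closes with the integrated forms of the first equation (10) and of (5):

$$j(u,v)=N'(v)+6\int_{-\infty}^ur\phi_vP\,du',\tag{16}$$

$$\ln E(u,v)=-2\iint_{u'<u,\ v'<v}P-2\iint_{v'<u}P .\tag{17}$$

Double integrals of $P$ extend over the half plane $u'<v'$, with measure $du'dv'$. The second term of (17) enforces $E_u=E_v$ at the centre.

Starting from $j_1=N'$ and $E=1$, eqs. (13)–(17) generate all tree graphs. At lowest order, $P_2=x^{-3}\iint_{u<s<t<v}(t-s)N'(s)N'(t)\,ds\,dt$.

## 3 The tree series to all orders

### 3.1 Convergence

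In this section $|F|$ stands for $\sum_n|F_n|$, truncated at an arbitrary finite order. This majorant obeys $|F\tilde F|\le|F|\,|\tilde F|$. With the same truncation we put

$$\hat\jmath(v)=\sum_n\sup_u|j_n(u,v)|,\qquad K=\int\hat\jmath\,dv,\qquad h=2\iint|P| .\tag{18}$$

Let $E_*=\exp(-2\iint P)$, the integral taken over the whole half plane. By (17), $\ln(E/E_*)$ is an integral of $P$ with a weight taking the values $0,\pm2$. Hence $|E/E_*-1|\le e^h-1$, and the same holds for every average of $E$. The binomial series then gives, for real $p$ and $h<\ln2$,

$$|(H/E_*)^p|,\ |(Y/E_*)^p|\le\Lambda^{|p|},\qquad\Lambda:=(2-e^h)^{-1}.$$

The logarithm of $E(v)/E(s)$ is $-2\iint P$ over the strip $u'<u$, $s<v'<v$. In (15) the two strips, $s<v'<y$ and $t<v'<v$, are disjoint, so the first fraction is bounded by $e^h$. The exponents in the second fraction add up to $-1$, and their moduli add up to $5$. That fraction is therefore bounded by $|E_*^{-1}|\Lambda^5\le e^h\Lambda^5$. Thus

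$$|2r\phi_v|\le e^h\Lambda\int_u^v\frac{s-u}{x}\,\hat\jmath(s)\,ds,\tag{19}$$

$$|P|\le\frac{e^{2h}\Lambda^5}{x^3}\iint_{u<s<t<v}(t-s)\,\hat\jmath(s)\hat\jmath(t)\,ds\,dt .\tag{20}$$

The integral of $x^{-3}$ over $u<s$, $v>t$ equals $1/(2(t-s))$, which cancels the factor $t-s$. From (20) and (16) we get

$$h\le\tfrac12e^{2h}\Lambda^5K^2,\qquad K\le\|N\|+\tfrac32e^h\Lambda\,hK .\tag{21}$$

If the left-hand sides are truncated at order $n+1$, the right-hand sides involve only orders up to $n$.

Let $\|N\|\le1/4$, and suppose that $h\le0.08$ and $K\le0.295$ at order $n$. This is true for $n=1$. Then $e^{2h}\Lambda^5<1.82$ and $e^h\Lambda<1.19$, so (21) gives $h<0.0793$ and $K<0.293$ at order $n+1$. By induction the bounds hold at all orders.

Below, $C$ denotes constants independent of the truncation. Any fixed power of $E$, $H$, $Y$, $2r_v$ or $-2r_u$ is bounded by such a constant. From (19) and (3) we have $|\phi_u|\le Cx^{-2}\int_u^v(v-s)\hat\jmath(s)\,ds$, and so

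$$\int_u^\infty|\phi_v|\,dv\le CK,\qquad\int_{-\infty}^v|\phi_u|\,du\le CK,\qquad|\phi|\le CK .\tag{22}$$

*For $\|N\|\le1/4$ the tree series of $E$, $r/x$ and $\phi$ therefore converge absolutely and uniformly on the whole spacetime.* Absolute convergence permits termwise multiplication and integration, so the sums solve the field equations in integrated form.

### 3.2 Outgoing data

Consider the light ray which enters at advanced time $w$, reflects at the centre and leaves along $u=w$. Its retarded Bondi time $U(w)$ and the news it carries are defined by the limits of $U'=-2r_u$ and $N_{\rm out}=(r\phi)_u/r_u$ for $v\to\infty$. In the free theory $U'=1$ and $N_{\rm out}=N$.

As $v\to\infty$, eq. (17) shows that $Y\to E(w,\infty)$ and $H\to E_*^2$. With (12) and (3) this yields

$$\ln U'(w)=2\iint_{u>w}P-2\iint_{v<w}P,\tag{23}$$

$$N_{\rm out}(w)=\lim_{v\to\infty}\Big[\phi-\frac1{r_u}\int_w^vr_u\phi_v\,dv'\Big]_{u=w}.\tag{24}$$

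The redshift of the ray thus measures the total curvature in the future of the reflection point minus that in its past. Both series converge for $\|N\|\le1/4$, with $|\ln U'|\le0.08$ and $|N_{\rm out}|\le C$.

For finite energy the additive constant in $U$ is the Coulomb phase. We fix it by

$$U(w)-w+4M\ln(|w|/\ell)\to0\qquad(w\to-\infty),\tag{25}$$

with an infrared scale $\ell$. Appendix B shows that the series for $U(0)$ then converges too. The amplitude for emission into a wave packet $g$ is

$${\cal A}[g]=\int g(U(w))\,N_{\rm out}(w)\,U'(w)\,dw .\tag{26}$$

Its term ${\cal A}_n$ is the sum of the tree graphs with $n$ incoming legs, one outgoing leg and retarded propagators [1]. The incoming frequencies may have either sign. Time-ordered amplitudes differ from the retarded ones by products of lower amplitudes, and for four legs they agree.

Each ${\cal A}_n$ is a finite sum of integrals of derivatives of $g$ against polynomially bounded functions. It is therefore finite for every Schwartz function $g$, and by homogeneity for every value of $\|N\|$.

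Now let $g$ be a Gaussian packet of any width and carrier frequency. Take $\|N\|=1/4$ and replace $N$ by $\varepsilon N$, with complex $|\varepsilon|<1$. Then $|U(w)-w|\le C+0.09|w|$, so $g(U(w))$ decays like a Gaussian, uniformly in $\varepsilon$. Hence (26) is holomorphic in $\varepsilon$.

*All tree amplitudes are finite as distributions in the frequency, and for Gaussian packets their sum converges whenever $\|N\|<1/4$.*

## 4 Scattering amplitudes

### 4.1 Four scalars

At second order, (6) gives $m_v=\frac14(N(v)-\langle N\rangle)^2$. The VBH therefore has compactness

$$\mu:=(2m/r)_2=\langle N^2\rangle-\langle N\rangle^2,\tag{27}$$

and $W_2=\mu/x^2$. Integrating (6) along the reflected ray gives the exact relations

$$U'N_{\rm out}=N-2\int_{-\infty}^wWr\phi\,du+2\int_w^\infty Wr\phi\,dv,\qquad U'=1-2\int_{-\infty}^wWr\,du+2\int_w^\infty Wr\,dv .\tag{28}$$

The $u$-integrals are taken at $v=w$ and the $v$-integrals at $u=w$.

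The second relation gives $U_2(w)=\iint_{u<w<v}\mu/x$, up to a constant. That constant is proportional to $M$ and absorbs the logarithmic divergence at large $x$. It affects only forward scattering, which we leave aside.

Using $g(v)-g(u)=x\langle g'\rangle$, the first relation contributes $-\iint\mu\langle N\rangle\langle g'\rangle$ to ${\cal A}_3$. The shift of the argument of $g$ contributes $\int g'NU_2=\iint\mu\langle g'N\rangle$. Together,

$${\cal A}_3[g]=\iint\mu\,\big(\langle g'N\rangle-\langle g'\rangle\langle N\rangle\big)\,du\,dv .\tag{29}$$

This is one quarter of the variation of $\iint\mu^2$ under $\delta N=g'$. The action (1) implies $[N(v),N(v')]=2iG\,\delta'(v-v')$. Hence (29) is the first order term of $e^{-iS_4}Ne^{iS_4}$, with

$$S_4=\frac1{8G}\iint\mu^2\,du\,dv .\tag{30}$$

The vertex is simply the squared compactness of the VBH.

We insert the modes $N=\int_0^\infty d\omega\sqrt{G\omega/\pi}\,(a_\omega e^{-i\omega v}+{\rm h.c.})$, with $[a_\omega,a^\dagger_{\omega'}]=\delta(\omega-\omega')$. The integrals are done in Appendix A. *The $1\to3$ amplitude vanishes.* For $q+q'\to k+k'$ we may take $q$ to be the smallest of the four energies, because the amplitude is symmetric between initial and final state. With $\Delta=(k-q)(k'-q)\ne0$ the result is

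$$\langle k,k'|S_4|q,q'\rangle=2G\sqrt{qq'kk'}\;\delta(q+q'-k-k')\;\tau,\tag{31}$$

$$\tau=\frac{q'-q}{\Delta}-\frac1{q+q'}+\frac{\Delta-q^2-q'^2}{q'kk'} .\tag{32}$$

This differs from eqs. (25), (26) of [4]. The expression found there contains logarithms, changes sign when initial and final states are exchanged, and predicts a decay of s-waves. In [4] the geometry is flat outside the sources, so that the VBH mass sits at the origin, whereas our centre is regular. We have not traced the discrepancy beyond this difference.

Appendix A checks (30) against the reduced Hamiltonian, and the soft limit of (31) against graviton exchange in four dimensions. The absence of decay also agrees with the observation in [12] that the third harmonic of a monochromatic wave carries no flux to null infinity.

### 4.2 Resummation

Consider a sequence of profiles $N$ and times $w>0$, with $\|N\|$ bounded, $N(w)=a$ fixed, and

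$$\eta_1:=\sup_{v\ge w}\frac1v\int_0^vt\,|N'(t)|\,dt\to0 .\tag{33}$$

Two examples will be needed.

1. A fixed profile with final value $a$, and $w\to\infty$.
2. Pulses of finite energy which rise monotonically to $a>0$ on $[0,1]$, stay constant until $v=w$, and then decrease to zero with $|N'|\le a/(wv)$. Here $\|N\|=2a$ and $\eta_1\le2a/w$.

We work at a fixed order. By homogeneity we may rescale $N$ so that the bounds of section 3 apply. Let $\eta_n$ be the supremum in (33) with $|N'|$ replaced by $\hat\jmath$, truncated at order $n$. Since $j=0$ for $v\le0$, eqs. (16), (19) and (20) give

$$\hat\jmath(v)\le|N'(v)|+C\iint_{0<s<t<v}\frac{t-s}{(v-s)^2}\,\hat\jmath(s)\hat\jmath(t)\,ds\,dt ,$$

with one order less on the right. Moreover,

$$(t-s)\int_t^v\frac{v'\,dv'}{(v'-s)^2}\le s+(t-s)\ln\frac{v-s}{t-s}\le t+t\ln\frac vt\le2\sqrt{tv}.$$

The Cauchy–Schwarz inequality now yields $\eta_{n+1}\le\eta_1+C\eta_n^{1/2}$. Hence $\eta:=\eta_n\to0$ for every $n$.

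We first evaluate the fields at the centre. From (20) and $(t-s)/(v-s)\le t/v$ it follows that $\int_{-\infty}^wx|P(u,w)|\,du\le C\eta$. Since $|A_\pm|\le Cx$, eq. (11) at $u=v=w$ becomes

$$e^{\pm\phi}E^{1/2}=1\pm a+O(\eta).$$

So $\phi(w,w)=\operatorname{artanh}a+O(\eta)$ and $E(w,w)=1-a^2+O(\eta)$.

On the outgoing ray $u=w$, the inequality $(s-w)/(v-w)\le s/v$ and (19) give $|r\phi_v|\le C\eta$. By (4) and (22),

$$\Big[\ln\frac E{r_v}\Big]_w^v=\int_w^v\frac{r\phi_v^2}{r_v}\,dv'=O(\eta).\tag{34}$$

Thus $E/r_v$ keeps its central value $2E(w,w)^{1/2}$ up to $O(\eta)$. We insert this into $-4rr_u=\int_w^v(E/r_v)\,r_v\,dv'$ and find $-2r_u=E(w,w)^{1/2}+O(\eta)$ along the whole ray. The bracket in (24) then equals $\phi(w,w)+O(\eta)$.

*Under condition (33), at every order of the tree series,*

$$N_{\rm out}(w)\to\operatorname{artanh}a,\qquad U'(w)\to\sqrt{1-a^2}.\tag{35}$$

The $n$-th term of $N_{\rm out}$ thus tends to $a^n/n$ for every odd $n$.

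Let $\rho$ be the supremum of the radii of those balls in $\|N\|$ on which $\sum_n\sup_w|N_{{\rm out},n}|$ is bounded. Section 3 and the second example show that

$$1/4\le\rho\le2\tag{36}$$

for data of finite energy. If a nonzero final value of $N$ is admitted, the first example lowers the upper bound to $1$.

## 5 From virtual to real black holes

It remains to identify the branch point $a=1$ in (35). Let $N$ be nondecreasing, with final value $a$. We now consider the exact solution, and bars denote ordinary absolute values.

For $v\le V$ and $-u\gg V$, eqs. (6) are solved by iteration, the small parameter being $V/|u|$. This provides smooth data on an outgoing cone. To continue them we use two known extension principles.

- A solution which is regular in the past of a point off the centre, with $r_u<0<r_v$ there and $r$ bounded away from zero near the point, extends to a neighbourhood of that point [7, 13].
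- A solution extends to a neighbourhood of a central point if $2m/r\to0$ as that point is approached from its causal past [7].

### 5.1 Positivity

On the past of any regular point, $j$ is bounded and $E$, $H$, $Y$ lie between positive constants. In particular $r_u<0$, and the kernels in (13) and (14) are positive.

On this set put $\nu(v)=\sup_u\max(-j,0)$, $I(v)=\int_0^v\nu$ and $\xi=\min(1,x)$. Then $j(s)j(t)\ge-C(\nu(s)+\nu(t))$, and (13), (14) give

$$|r\phi_v|\le C\xi,\qquad r\phi_v\ge-CI,\qquad|P|\le C\xi^3/x^3,\qquad P\ge-CI\xi^2/x^3 .$$

Hence $r\phi_vP\ge-CI\xi^3/x^3$, which is integrable in $u$. Since $N'\ge0$, eq. (16) implies $\nu\le CI$, and Gronwall's inequality gives $\nu=0$. Using (3) and (17) as well, we conclude that

$$j,\ P,\ \phi_v,\ \phi_u\ge0,\qquad E\le1 .\tag{37}$$

Eqs. (6) also give $m\ge0$, and therefore $r_{uv}\le0$, $r_v\le1/2$ and $P\le\phi_u\phi_v$.

### 5.2 Below the threshold

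Let $a<1$. Since $P\ge0$ and $A_\pm\geq0$, eq. (11) shows that

$$2e^{\pm\phi}(r_v\pm r\phi_v)=2\partial_vA_\pm\ge1\pm N>0 .$$

Multiplying the two inequalities, and using the lower one together with $r_v\le1/2$, we obtain

$$2r_v\ge\sqrt{1-a^2},\qquad0\le r\phi_v<r_v,\qquad0\le\phi\le-\ln(1-a).\tag{38}$$

There are thus no trapped spheres, and a first singularity could lie only at a central point $(v_*,v_*)$. But

$$m_v=\tfrac12\Big(1-\frac{2m}r\Big)\frac{r^2\phi_v^2}{r_v}\le\tfrac12r\phi_v ,$$

so that $2m/r\le\phi(u,v)-\phi(u,u)$. The field $\phi$ is bounded and monotone in both arguments. This difference therefore tends to zero as $(v_*,v_*)$ is approached from its past. By the second extension principle the solution is regular on the whole half plane.

At the centre, $E=4r_v^2\ge1-a^2$. Since $E$ decreases with $u$, we have $1-a^2\le E\le1$ everywhere, and the same holds for $H$ and $Y$. Consequently (19) and (20) hold for the exact solution, with constants depending on $a$.

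Furthermore $j$ increases with $u$, so

$$\sup_uj=j(v,v)=E^{1/2}\,\frac{d}{dv}\phi(v,v).$$

By (38) this function is integrable in $v$. The corresponding quantity $\eta$ therefore tends to zero as $w\to\infty$, and the argument of section 4.2, from the evaluation at the centre onwards, applies to the exact solution. The limits (35) hold nonperturbatively for all $a<1$.

### 5.3 Above the threshold

Let $a>1$ and $b=(a^2-1)/2$. For large $V$ consider the region $0\le v\le V$, $u\le-bV$, and suppose that $r_v>0$ wherever the solution exists in it. Then $|u|/2\le r\le x/2\le C|u|$, and by the first extension principle the solution exists throughout the region. The constants below do not depend on $V$.

From (12) and $Y\le1$ we get $-r_u\le C$. By (3), $r\phi_v$ decreases with $u$, so $r\phi_v\le a/2$. Integration in $v$ gives $\phi\le C$ and $r^2\phi_u\le Cv$. Hence $P\le\phi_u\phi_v\le Cv/|u|^3$, and (17) bounds $E$ from below by a positive constant.

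Let $p(v)=\sup_u|u|^3P$, the supremum taken within the region. Eqs. (16) and (10) give

$$j\le N'+Cp/V^2,\qquad p(v)\le C\int_0^vt\,\big(N'(t)+p(t)/V^2\big)\,dt .$$

Since $N'$ has compact support, Gronwall's inequality yields $p\le C$. Now (11) shows that

$$2\partial_vA_\pm=1\pm N+O(1/V),\qquad2A_\pm=|u|+(1\pm a)v+O(1).$$

At the corner $u=-bV$, $v=V$ it follows that

$$(r^2)_v=\partial_v(A_+A_-)=\tfrac12(b+1-a^2)V+O(1)=-\tfrac12bV+O(1).$$

This is negative for large $V$, contrary to the assumption.

So there is a sphere with $r_v\le0$. By (4) its outgoing light rays never expand again, and it lies in a BH. By causality the conclusion persists if $N$ is switched off after $v=V$. In particular, the finite energy pulses of section 4.2 collapse when $a>1$ and $w$ is large.

*For every nondecreasing profile, whatever its shape, the spacetime is globally regular if $a<1$ and contains a black hole if $a>1$.*

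## 6 Summary and Outlook

For s-wave scalars with a regular centre we have controlled the tree approximation at every multiplicity. All amplitudes are finite, and their sum converges for $\|N\|<1/4$. The lowest one is the squared compactness (30) of the VBH, which leads to the rational expression (32).

The threshold anticipated in [2] appears in the large order behaviour. In the limit (33) the VBH exchanges add up to $\operatorname{artanh}a$. This series diverges exactly where monotone data begin to form real black holes. Its sum is the exact late-time value of the outgoing news on the entire regular side $a<1$.

The radius of convergence for arbitrary profiles has only been bracketed, by (36). We have not treated the borderline case $a=1$, nor shown that the pulses with $a<1$ remain regular after their switch-off begins, except in the domain of convergence. The positivity argument does not cover oscillating data, so it says nothing about the echoing solution of [3]. A natural next step is to include scalar loops and to ask what becomes of the branch point in (35).

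## Appendix A: Derivation of the four-point amplitude

Put $u=t-z$, $v=t+z$ and $\operatorname{sinc}y=\sin y/y$. For $N=\sum_ic_ie^{-i\omega_iv}$, eq. (27) becomes

$$\mu=\sum_{i,l}c_ic_l\,C_{il}\,e^{-i(\omega_i+\omega_l)t},\qquad C_{il}=\operatorname{sinc}\big((\omega_i+\omega_l)z\big)-\operatorname{sinc}(\omega_iz)\operatorname{sinc}(\omega_lz).$$

The coefficient of $c_1c_2c_3c_4$ in $\iint\mu^2$ is $16\pi^2\delta(\sum\omega_i)\,\tau$, where

$$\tau=\frac2\pi\int_0^\infty(C_{12}C_{34}+C_{13}C_{24}+C_{14}C_{23})\,dz .$$

Multiplication by $1/(8G)$ and by the four mode factors gives the prefactor in (31).

Let $\sigma_l=|\omega_1+\omega_l|$ for $l=2,3,4$. For vanishing total frequency the products of sines expand as

$$\sin\alpha z\,\sin\beta z\,\sin\gamma z=-\tfrac14(\sin2\alpha z+\sin2\beta z+\sin2\gamma z),$$

$$\prod_{i=1}^4\sin\omega_iz=\tfrac18\Big(1+\sum_l\cos2\sigma_lz-\sum_i\cos2\omega_iz\Big).$$

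The finite parts of $\int_0^\infty z^{-3}\sin kz\,dz$ and $\int_0^\infty z^{-4}\cos kz\,dz$ are $-\pi k|k|/4$ and $\pi|k|^3/12$. The divergent parts cancel in the sums. A product of two or three sinc functions with vanishing total frequency thus integrates to $\pi/2$ divided by the largest frequency modulus, and we obtain

$$\tau=\sum_{(12|34)}\Big[\frac1\sigma-\frac1{\max(\sigma,|\omega_1|,|\omega_2|)}-\frac1{\max(\sigma,|\omega_3|,|\omega_4|)}\Big]+\frac{\sum_l\sigma_l^3-\sum_i|\omega_i|^3}{2\omega_1\omega_2\omega_3\omega_4}.\tag{39}$$

The first sum runs over the three pairings, with $\sigma=|\omega_1+\omega_2|$ for the one displayed.

For $1\to3$, take $\omega_1,\omega_2,\omega_3>0$. Each bracket equals $-1/|\omega_4|$. The last numerator is $-6\omega_1\omega_2\omega_3$, so the last term is $3/|\omega_4|$ and $\tau=0$.

For $2\to2$ with $q$ the smallest energy, the three brackets are

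$$-\frac1{q+q'},\qquad\frac1{k-q}-\frac1k-\frac1{q'},\qquad\frac1{k'-q}-\frac1{k'}-\frac1{q'} .$$

The last numerator is $6qkk'-2q^3$. Adding the terms and using $\Delta=kk'-qq'$ gives (32).

As a first check, use the areal gauge [14]. There the Hamiltonian is $m(\infty)/G$, and $\partial_rm=(1-2m/r)\,\partial_rm_2$ in terms of the canonical fields. Its quartic part is

$$-\frac1G\int\frac{\partial_r(m_2^2)}r\,dr=-\frac1{4G}\int\mu^2dr .$$

With $du\,dv=2\,dt\,dr$ this reproduces (30).

As a second check, start from the four-dimensional graviton exchange amplitude ${\cal M}=8\pi G(tu/s+us/t+st/u)$, where now $s,t,u$ are the Mandelstam variables. Projecting all legs on s-waves gives the energy delta function times $q\overline{\cal M}/(8\pi\sqrt{qq'kk'})$. The bar denotes the average over the directions allowed by momentum conservation.

For $q\to0$ the three hard momenta are collinear. Then $t=-sk/q'$, $u=-sk'/q'$ and $\bar s=2qq'$, so that

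$$\overline{\cal M}=16\pi G\,q\,\frac{(q'^2-kk')^2}{q'kk'} .$$

In the same limit (32) gives $\tau\simeq q\,(q'^2-kk')^2/(q'kk')^2$. The two results agree, including sign and normalization.

## Appendix B: The Coulomb phase

Let $N$ be supported in $[0,L]$, with $\|N\|\le1/4$. All estimates refer to the majorants of section 3. Let $\hat m$ be the supremum of $|m|$ for $u\le-w_0<0$.

In that region $|W|\le C\hat m/x^3$. Eqs. (6) and $|\phi|\le C$ give $2r_v=1+O(\hat m/x)$ and $2(r\phi)_v=N+O(\hat m/x)$. Integrating from $v=0$ we get $r\phi=O(L+\hat m\ln(x/|u|))$. Hence

$$2r\phi_v=N+O\Big(\frac{(L+\hat m)\,(1+\ln(x/|u|))}{x}\Big).$$

The mass equation then yields $\hat m\le CL+C(L+\hat m)^2/w_0$, with lower orders on the right. If $w_0$ is large, induction gives $\hat m\le2CL$ at all orders.

For $w<0$ the central value of $E/r_v$ is $2$. Moreover $-4r_u$ is the average of $E/r_v$ with respect to $r$, so the two have the same limit for $v\to\infty$. Using (4) as in (34), we find

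$$\ln U'(w)=\int_0^\infty\frac{(2r\phi_v)^2}{4rr_v}\,dv=\frac{4M}{|w|}+O(w^{-2})\qquad(w\le-w_0).$$

The remainder is integrable, and $U'$ is bounded on $[-w_0,0]$. Condition (25) therefore defines $U(0)$ by an absolutely convergent series.
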